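\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperplane sections and the Andreotti-Grauert theorem]
{Hyperplane sections and\\ the converse to the Andreotti-Grauert theorem on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumura proved that a line bundle on a smooth projective surface is
cohomologically $q$-ample if and only if it is $q$-positive.
We give an elementary proof of this theorem.
The Riemann-Roch formula yields a hyperplane section $\{s=0\}$ on which
a $1$-ample line bundle has positive degree.
We extend a positively curved metric from this curve and multiply it by $e^{t|s|^{2}}$
for a large constant $t$.
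No differential equation has to be solved.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Serre and Kodaira, the ampleness of a line bundle can be read
either from the cohomology of its powers or from its curvature.
Both conditions have weaker forms, in which $q$ directions are allowed to be non-positive.
The aim of this paper is to give a short and elementary proof that the weaker forms
still agree on a surface.

Throughout, $X$ is a connected complex projective manifold of dimension $n$,
$L$ is a holomorphic line bundle on $X$, and $0\leq q\leq n-1$.
We identify divisors with their line bundles and write tensor products additively.

\begin{defi}
(1) $L$ is \textit{$q$-positive} if it carries a smooth hermitian metric $h$ such that
$\sqrt{-1}\Theta_{h}(L)$ has $n-q$ or more positive eigenvalues everywhere.

(2) $L$ is \textit{cohomologically $q$-ample} if every coherent sheaf $\mathcal{F}$ satisfies
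$H^{i}(X,\mathcal{F}(mL))=0$ for all $i>q$ and all sufficiently large $m$.
\end{defi}

The vanishing theorem of Andreotti and Grauert \cite{AG62} states that (1) implies (2).
Demailly, Peternell and Schneider asked about the other direction.

\begin{prob}[{\cite[Problem 2.2]{DPS96}}]
Does cohomological $q$-amplitude imply $q$-positivity?
\end{prob}

The answer is negative in general, by examples of Ottem \cite[Theorem 10.3]{Ott12}.
Matsumura showed that it is affirmative on surfaces, and this is the theorem we reprove.

\begin{theo}[{\cite[Theorem 1.3]{Mat13}}]\label{main}
Let $L$ be a line bundle on a smooth projective surface $X$, and let $q\in\{0,1\}$.
The following are equivalent.

$\mathrm{(A)}$ $L$ is cohomologically $q$-ample.

$\mathrm{(B)}$ $L$ is $q$-positive.
\end{theo}

The substance of the theorem is (A) $\Rightarrow$ (B) for $q=1$.
Matsumura obtains the metric from Yau's solution of the Monge-Amp\`ere equation.
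Yang \cite{Yan19}, who extended the result to $q=n-1$ in every dimension,
obtains it from a linear elliptic equation on a Gauduchon manifold.
Both proofs also use a nonvanishing theorem for pseudo-effective line bundles,
which Yang derives from H\"ormander's $L^{2}$-estimates.

We need neither of these two kinds of input.
The differential equation is replaced by an explicit formula for the metric
(Theorem \ref{metric}), and the nonvanishing theorem by one application of
the Riemann-Roch formula (Lemma \ref{round}).

Section 2 contains the whole proof, including the implication (B) $\Rightarrow$ (A).
In Section 3 we compare it with earlier work and record the sources of the ideas.

\section{Hyperplane sections and $1$-positivity}

In this section $X$ is a surface and $K$ is its canonical divisor.
Besides standard facts from \cite{Har77} (Bertini's theorem, Serre duality,
the Riemann-Roch and adjunction formulas), the case $q=1$ uses one classical result.
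Let $N^{1}(X)_{\mathbb{R}}$ be the finite-dimensional space of $\mathbb{R}$-divisors
modulo numerical equivalence $\equiv$.
Kleiman's theorem \cite[Theorem 1.4.23]{Laz04} says that a nef class,
that is, a class of non-negative degree on every curve, is a limit of positive
linear combinations of ample divisors.

We begin with the construction of the metric.
For a real $(1,1)$-form $\alpha=\sqrt{-1}\sum\alpha_{jk}\,dz_{j}\wedge d\bar z_{k}$
and a vector $v$ in the holomorphic tangent bundle $T_{X}$,
we put $\alpha[v]=\sum\alpha_{jk}v_{j}\bar v_{k}$.

\begin{theo}\label{metric}
If $L\cdot H>0$ for some ample divisor $H$, then $L$ is $1$-positive.
\end{theo}

\begin{proof}
We may assume that $H$ is very ample.
By Bertini's theorem, $H$ has a section $s$ whose divisor is a smooth connected curve $C$.
The bundle $L|_{C}$ has positive degree, so it is ample, and a root of a Fubini-Study
metric gives it positive curvature.
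This metric differs from the restriction of any given metric on $L$ by a factor $e^{-u}$
with $u\in C^{\infty}(C,\mathbb{R})$.
Extending $u$ smoothly to $X$, we obtain a metric $h$ on $L$ whose curvature
$\theta=\sqrt{-1}\Theta_{h}(L)$ satisfies
\begin{equation}\label{tangent}
\theta[v]>0\quad\text{for every non-zero vector $v$ tangent to $C$.}
\end{equation}

Give $H$ a Fubini-Study metric, with curvature form $\omega>0$ and Chern connection $\nabla$.
For $t>0$ we define
\[
h_{t}:=e^{t|s|^{2}}h.
\]
Its curvature is $\theta-t\sqrt{-1}\partial\bar\partial|s|^{2}$.
To compute this at a point $x$, choose a holomorphic frame $\tau$ of $H$ with
$|\tau|^{2}=e^{-\psi}$, $\psi(x)=0$ and $d\psi(x)=0$, and write $s=f\tau$.
At $x$ we have $\nabla s=df\otimes\tau$ and
$\sqrt{-1}\partial\bar\partial(|f|^{2}e^{-\psi})=\sqrt{-1}\,df\wedge d\bar f-|f|^{2}\omega$.
Therefore
\begin{equation}\label{curv}
\sqrt{-1}\Theta_{h_{t}}(L)[v]=\theta[v]+t|s|^{2}\omega[v]-t|\nabla_{v}s|^{2}.
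\end{equation}

Consider the compact set
\[
\Sigma:=\{\,v\in T_{X}\mid \omega[v]=1,\ \nabla_{v}s=0\,\}.
\]
It contains a vector over every $x\in X$, because $v\mapsto\nabla_{v}s$ is a linear map from
the plane $T_{X,x}$ to the line $H_{x}$.
On $\Sigma$, the right-hand side of (\ref{curv}) equals $\theta[v]+t|s|^{2}$.
Over a point of $C$ we have $\nabla s=df\otimes\tau\neq0$, so the vectors of $\Sigma$ there are tangent to $C$.
By (\ref{tangent}), the function $|s|^{2}$ thus has no zero on the compact set
$\{v\in\Sigma\mid\theta[v]\leq0\}$.
It follows that $\theta[v]+t|s|^{2}>0$ on all of $\Sigma$ once $t$ is large.
For such $t$, the curvature of $h_{t}$ has a positive eigenvalue at every point.
\end{proof}

The next two lemmas produce the divisor $H$.
Fix an ample divisor $B$ such that
\[
B-K\ \text{is ample}\qquad\text{and}\qquad\chi(X,B)>0.
\]
Every sufficiently large multiple of an ample divisor has these properties.

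\begin{lemm}\label{round}
If a divisor $D$ is numerically equivalent to an effective $\mathbb{R}$-divisor $\Delta$,
then $H^{0}(X,B+D)\neq0$.
\end{lemm}

\begin{proof}
Write $\Delta=\lfloor\Delta\rfloor+F$, where $F=\sum a_{i}C_{i}$ with distinct irreducible curves
$C_{i}$ and $0<a_{i}<1$.
The integral divisor $G:=B+D-\lfloor\Delta\rfloor$ satisfies $G\equiv B+F$.
Since $\lfloor\Delta\rfloor$ is effective, it is enough to find a non-zero section of $G$.

We have $F\cdot C_{i}\geq a_{i}C_{i}^{2}$.
If $C_{i}^{2}\geq0$, then $(2B-K+F)\cdot C_{i}>0$, as $2B-K$ is ample.
If $C_{i}^{2}<0$, the adjunction formula gives $F\cdot C_{i}\geq C_{i}^{2}\geq-2-K\cdot C_{i}$, and so
\[
(2B-K+F)\cdot C_{i}\geq2(B-K)\cdot C_{i}-2\geq0.
\]
Hence, by the Riemann-Roch formula,
\[
\chi(X,G)=\chi(X,B)+\tfrac12\,(2B-K+F)\cdot F>0.
\]
Moreover $h^{2}(X,G)=h^{0}(X,K-G)=0$, because $(K-G)\cdot B=-(B-K+F)\cdot B<0$.
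Thus $h^{0}(X,G)>0$.
\end{proof}

\begin{lemm}\label{separate}
If $L$ is cohomologically $1$-ample, then $L\cdot H>0$ for some ample divisor $H$.
\end{lemm}

\begin{proof}
Choose $m\geq1$ with $H^{2}(X,K-2B+mL)=0$.
By Serre duality, $H^{0}(X,2B-mL)=0$.
Lemma \ref{round} shows that $B-mL$ lies outside the convex cone of effective classes in
$N^{1}(X)_{\mathbb{R}}$.
In finite dimension, a point outside a convex cone (closed or not) is weakly separated from it
by a non-zero linear form.
As the intersection pairing is non-degenerate, we obtain a nef class $P\neq0$ with
\[
P\cdot(B-mL)\leq0.
\]
Take a divisor $D$ with $P\cdot D>0$.
For large $k$ the class $kB-D$ is effective, so $kP\cdot B\geq P\cdot D>0$.
Consequently $mP\cdot L\geq P\cdot B>0$.
By Kleiman's theorem, some ample divisor also has positive intersection with $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $q=0$, both conditions mean that $L$ is ample, by Serre's cohomological criterion and
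the Kodaira embedding theorem.
For $q=1$, Lemma \ref{separate} and Theorem \ref{metric} give (A) $\Rightarrow$ (B).

The remaining implication is a case of the Andreotti-Grauert theorem, and we recall its proof.
Let $\theta$ be a curvature form of $L$ with a positive eigenvalue everywhere.
Every coherent sheaf is a quotient of a finite direct sum of line bundles,
and $H^{2}$ is right exact on a surface.
By Serre duality, it therefore suffices to prove that $H^{0}(X,M-mL)=0$ for each line bundle $M$
and all large $m$.
Let $\eta$ be a curvature form of $M$.
By compactness, $\eta-m\theta$ has a negative eigenvalue at every point when $m$ is large.
If $\sigma$ were a non-zero section of $M-mL$, then at a maximum point of $|\sigma|$ we would have
$\eta-m\theta=-\sqrt{-1}\partial\bar\partial\log|\sigma|^{2}\geq0$.
This is impossible.
\end{proof}

\section{Relations with earlier work}

The division of the proof into a numerical step and a metric step is Matsumura's \cite[Section 2]{Mat13}.
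The statements of Theorem \ref{metric} and Lemma \ref{separate} are found there,
as is the reduction from coherent sheaves to line bundles used above.
Our contribution lies in the proofs of the two steps.

\subsection*{The metric step}
Theorem \ref{metric} is the case of projective surfaces and ample classes in
\cite[Theorem 2.1]{Mat13}, which is proved with Yau's theorem.
One can use instead the Laplace equation that makes the trace of the curvature constant,
as in \cite[Section 3]{Dem11} and \cite[Section 4]{Yan19}.
That argument is short, but it rests on the solvability of an elliptic equation on $X$.
The proof given here needs only the identity (\ref{curv}) and compactness.

Rescaling a metric by an explicit function is a familiar device.
Demailly \cite[Lemma 4.4]{Dem11} uses a factor $\exp(-c|\sigma|^{2})$ to adjust the curvature
in the direction normal to the divisor of $\sigma$.
We use such a factor for its effect on $\ker\nabla s$ away from the divisor.
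Fuse and Ohsawa \cite{FO09} use $n$-convex exhaustion functions to prove the
$(n-1)$-positivity of effective divisors.
Conformal changes that spread RC-positivity from an open subset to a whole manifold
appear in \cite[Theorem 3.5]{Yan18} and \cite{CW26}.
Finally, Theorem \ref{metric} is a curvature analogue of the fact that
ampleness on a general intersection of $q$ very ample divisors implies cohomological $q$-amplitude
(\cite[Theorem 3.4]{DPS96}, \cite[Theorem A]{Kur13}).

\subsection*{The numerical step}
Lemma \ref{separate} is usually deduced, by duality of cones, from the theorem that $L$ is
cohomologically $(n-1)$-ample exactly when $-L$ is not pseudo-effective
(\cite[Theorem 9.1]{Tot13}, \cite[Lemma 2.4]{Mat13}; see also \cite[Section 1]{Kur13}).
The difficult point in that theorem is to find a single twist that gives sections to all multiples
of a pseudo-effective line bundle.
This is Siu's nonvanishing theorem \cite[Corollary 9.4.24]{Laz04},
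whose usual proofs go through multiplier ideals or $L^{2}$-estimates.
Lemma \ref{round} is a version of that known result for surfaces,
and rounding down is the standard first move in such arguments.
On a surface, adjunction bounds the negativity of the fractional part uniformly,
so no vanishing theorem, resolution of singularities or Zariski decomposition is required.

The analytic methods of \cite{Mat13} and \cite{Yan19} also give results on non-projective
manifolds and in higher dimension, which we do not reprove.

\end{document}
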